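\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{\sc Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\clconv}{\overline{conv}}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\sdc}{sdc}
\newcommand{\F}{\mathcal F(M)}
\newcommand{\BF}{B_{\mathcal F(M)}}
\newcommand{\SF}{S_{\mathcal F(M)}}
\newcommand{\Mol}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\title[$\Delta$-points and super Daugavet-points]{Delta-points and super Daugavet-points in arbitrary Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
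We prove that a norm one element of an arbitrary Lipschitz-free space is a $\Delta$-point exactly when every slice containing it contains arbitrarily short molecules. This solves a problem of Veeorg. We also show that every $\Delta$-point is a super $\Delta$-point and is an average of $\Delta$-molecules and curve fragments. Daugavet-points are shown to be determined by their distance to the strongly exposed points of the ball, and super Daugavet-points by their distance to its points of continuity. Finally, a Lipschitz-free space without the Radon--Nikod\'ym property always has a $\Delta$-point, and one with this property never has a super Daugavet-point.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space with closed unit ball $B_X$ and unit sphere $S_X$. Following \cite{AHLP} and \cite{MPR}, an element $x\in S_X$ is called
\begin{enumerate}
\item a \emph{Daugavet-point} if $\sup_{y\in S}\|x-y\|=2$ for all slices $S$ of $B_X$;
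\item a \emph{$\Delta$-point} if this holds for all slices containing $x$;
\item a \emph{super Daugavet-point}, or a \emph{super $\Delta$-point}, if the corresponding condition holds with nonempty relatively weakly open subsets of $B_X$ in place of slices.
\end{enumerate}

We study these points in the Lipschitz-free space $\F$ over a metric space $(M,d)$ with base point $0$. This is the closed span of the evaluations $\delta_x$ in $\Lip_0(M)^*$, and its dual is $\Lip_0(M)$ (see \cite{Weaver}). The ball $\BF$ is the closed convex hull of the set $\Mol$ of \emph{molecules} $m_{uv}=(\delta_u-\delta_v)/d(u,v)$, $u\ne v$. For $\eps>0$ put
\[
\Mol_\eps:=\{m_{uv}\colon 0<d(u,v)<\eps\},\qquad K_\eps:=\clconv(\Mol_\eps\cup\{0\}).
\]

The closest earlier results are the following.
\begin{itemize}
\item If every slice containing $\mu\in\SF$ meets every $\Mol_\eps$, then $\mu$ is a $\Delta$-point. The converse is known for molecules \cite[Theorem~4.7]{JRZ}, for finitely supported elements \cite[Theorem~4.4]{V1}, and for proper spaces $M$ and spaces with a finiteness condition on the denting points \cite[Section~3]{V2}.
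\item In \cite{A7}, the molecules that are $\Delta$-points (\emph{$\Delta$-molecules}) are described in metric terms, and finitely supported $\Delta$-points are shown to be convex combinations of them.
\item An element of $\SF$ is a Daugavet-point exactly when its distance to each denting point of $\BF$ is $2$. This is \cite[Theorem~2.1]{V1}; see \cite{JRZ} for compact $M$ and \cite{CJ} for a quantitative form.
\end{itemize}
They lead to three questions.
\begin{itemize}
\item Does the converse in the first item hold for all $M$ and all $\mu$? This is \cite[Problem~2]{V1}.
\item What are infinitely supported $\Delta$-points built from, and which spaces $\F$ have a $\Delta$-point?
\item Which elements of $\F$ are super $\Delta$-points or super Daugavet-points?
\end{itemize}

In Section~2 we answer the first question affirmatively. We also identify $\Delta$-points with super $\Delta$-points, and give a metric criterion and an integral representation for them (see Theorem~\ref{delta}).

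In Section~3 we strengthen \cite[Theorem~2.1]{V1} by replacing denting points with strongly exposed points, and we prove its counterpart for super Daugavet-points (see Theorem~\ref{daug}).

In Section~4 we determine when $\F$ has a $\Delta$-point. We also show that the example in \cite{V1} of a free space with the Radon--Nikod\'ym property (RNP) and a Daugavet-point has no analogue for super Daugavet-points (see Theorem~\ref{rnp}).

We assume that $M$ is complete. This loses nothing, since completing $M$ changes neither $\F$ nor the sets $K_\eps$. A Lipschitz function $f$ acts on $\F$ as $f-f(0)$. If $f_k\to f$ pointwise with bounded Lipschitz constants, then $f_k(\mu)\to f(\mu)$ for all $\mu\in\F$. Denting points of $\BF$ are molecules \cite[Corollary~3.44]{Weaver}. Lebesgue measure is denoted by $|\cdot|$. The space $M$ is \emph{purely $1$-unrectifiable} if it contains no bi-Lipschitz copy of a compact subset of $\R$ of positive measure. By \cite[Theorem~4.6]{AGPP}, this is equivalent to $\F$ having the RNP.

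We need two preliminary lemmas. The case $n=1$ of the first is essentially \cite[Theorem~2.6]{JRZ}.

\begin{lem}\label{short}
Let $n\in\N$ and $\eps_k\to0$. Let $(\sigma_k)$ be a bounded sequence in which $\sigma_k$ is a linear combination of $n$ elements of $\Mol_{\eps_k}$. Then $\|\mu+\sigma_k\|-\|\sigma_k\|\to\|\mu\|$ for every $\mu\in\F$.
\end{lem}

\begin{proof}
Take a $1$-Lipschitz $f$ with $f(\mu)=\|\mu\|$. Fix $k$ so large that $\eps:=\eps_k$ and $r:=\sqrt\eps$ satisfy $r>(n+1)\eps$. Write $\sigma_k=\sum_{i=1}^nc_im_{u_iv_i}$ with $d(u_i,v_i)<\eps$, and take a $1$-Lipschitz $g$ with $g(\sigma_k)=\|\sigma_k\|$. Let $Z=\{u_1,v_1,\dots,u_n,v_n\}$. Let $I$ be the union of the $n$ intervals with end points $g(u_i),g(v_i)$, and let $J=\bigcup_i[f(u_i)-r,f(u_i)+r]$. Define $1$-Lipschitz functions by
\begin{align*}
f_k(p)&=f(p)-\big|J\cap(-\infty,f(p)]\big|,\\
g_k(p)&=\min\big\{\big|I\cap(-\infty,g(p)]\big|,\ (n\eps-d(p,Z))^+\big\}.
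\end{align*}
Then $|f_k-f|\le2nr$, and $f_k$ is constant on each ball $B(u_i,r)$, so $f_k(\sigma_k)=0$. Also $0\le g_k\le n\eps$, and $g_k(\sigma_k)=g(\sigma_k)$ because $|I|\le n\eps$.

If $g_k(p)\ne0$, then $p\in B(u_i,(n+1)\eps)$ for some $i$. Hence every $q$ satisfies $f_k(q)=f_k(p)$ or $d(p,q)\ge r-(n+1)\eps$. The Lipschitz constant of $h_k=f_k+g_k$ is therefore at most $1+n\eps/(r-(n+1)\eps)$, which tends to $1$. Since $h_k\to f$ uniformly,
\[
h_k(\mu+\sigma_k)-\|\sigma_k\|=h_k(\mu)\to\|\mu\|.
\]
This gives the lower estimate. The upper one is the triangle inequality.
\end{proof}

An \emph{edge} is a pair $e=(u_e,v_e)$ of distinct points. We write $d_e=d(u_e,v_e)$, $\hat e=\delta_{u_e}-\delta_{v_e}$ and $m_e=\hat e/d_e$. Families of edges are indexed, so a pair may occur more than once. A \emph{path} $P$ is a sequence of distinct members $e_1,\dots,e_k$ of a family with $v_{e_j}=u_{e_{j+1}}$. It has end points $x_P=u_{e_1}$, $y_P=v_{e_k}$ and length $\ell(P)=\sum_jd_{e_j}$. It is a \emph{cycle} if $x_P=y_P$. The second lemma is the classical decomposition of a flow.

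\begin{lem}\label{flow}
Let $E$ be a finite family of edges with weights $w_e>0$, and let $\nu=\sum_{e\in E}w_e\hat e$. Let $N\subseteq M$ satisfy $0\in N$ and $\nu\in\operatorname{span}\{\delta_x\colon x\in N\}$. Then there are finitely many paths $P$ and weights $t_P>0$ such that $w_e=\sum_{P\ni e}t_P$ for all $e$, and each $P$ is a cycle or has both end points in $N$. If $\nu=0$, then all $P$ can be taken to be cycles.
\end{lem}

\begin{proof}
If $\nu=0$, replace $N$ by $\emptyset$. At each point outside $N$, the incoming and outgoing weights are equal. We can thus prolong any edge in both directions until both ends are in $N$ or a point is repeated. This yields a path of the required kind. Subtract its least weight from all its edges, and use induction on the number of edges of positive weight.
\end{proof}

\section{Characterizations of Delta-points in Lipschitz-free spaces}

To state the main theorem we need an auxiliary metric and a class of elements that generalize molecules.

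Let $c_\eps(u,v)=d(u,v)$ if $d(u,v)<\eps$, and $c_\eps(u,v)=2d(u,v)$ otherwise. Put
\[
b_\eps(x,y):=\inf\Big\{\sum_{i=1}^nc_\eps(p_{i-1},p_i)\colon n\in\N,\ p_0=x,\ p_n=y\Big\},\qquad b:=\sup_{\eps>0}b_\eps.
\]
Metrics of this kind were used for molecules in \cite{A7}. We have $d\le b_\eps\le b\le2d$, so these metrics induce equivalent norms $\|\cdot\|_{b_\eps}$ and $\|\cdot\|_b$ on $\F$. Moreover, $\|\mu\|_{b_\eps}\uparrow\|\mu\|_b$ as $\eps\downarrow0$. Indeed, this is clear for finitely supported $\mu$, whose norm depends on finitely many distances, and it extends to all $\mu$ by density.

A chain from $x$ to $y$ of $c_\eps$-cost less than $d(x,y)+\eps$ has no step of length at least $\eps$. Thus $b(x,y)=d(x,y)$ if and only if, for every $\eps>0$, some chain from $x$ to $y$ has steps shorter than $\eps$ and length less than $d(x,y)+\eps$. We call such points \emph{discretely connectable}.

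A \emph{fragment} is a $1$-Lipschitz map $\gamma\colon F\to M$, where $F\subseteq\R$ is nonempty and compact. Let $(s_j,t_j)$ be the \emph{gaps} of $F$, that is, the bounded components of $\R\setminus F$. Define
\[
\partial\gamma:=\delta_{\gamma(\max F)}-\delta_{\gamma(\min F)}-\sum_j\big(\delta_{\gamma(t_j)}-\delta_{\gamma(s_j)}\big)\in\F.
\]
For Lipschitz $f$, extending $f\circ\gamma$ affinely over the gaps gives
\begin{equation}\label{deriv}
f(\partial\gamma)=\int_F(f\circ\gamma)'(t)\,dt,\qquad\text{and so}\qquad\|\partial\gamma\|\le|F|.
\end{equation}
If $|F|>0$, put $m_\gamma:=\partial\gamma/|F|$. Finally, let
\[
\mathcal E:=\{m_{xy}\colon x\ne y,\ b(x,y)=d(x,y)\}\cup\{m_\gamma\colon\|m_\gamma\|=1\}.
\]
A \emph{convex series} is a finite or infinite sum $\sum_j\lambda_j\nu_j$ with $\lambda_j>0$ and $\sum_j\lambda_j=1$.

\begin{thm}\label{delta}
For $\mu\in\SF$, the following are equivalent:
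\begin{enumerate}[label=(\roman*)]
\item $\mu$ is a $\Delta$-point;
\item $\mu$ is a super $\Delta$-point;
\item every slice of $\BF$ containing $\mu$ meets $\Mol_\eps$ for every $\eps>0$;
\item $\|\mu\|_b=1$;
\item $\mu$ is a Bochner integral $\int\nu(\omega)\,d\mathbb P(\omega)$, where $\mathbb P$ is a probability measure and each $\nu(\omega)$ is a convex series of elements of $\mathcal E$;
\item $\mu\in\clconv\mathcal E$.
\end{enumerate}
\end{thm}

For a molecule, (i)$\Leftrightarrow$(iv) is the characterization in \cite{A7}. In particular, the molecules $m_{xy}$ with $b(x,y)=d(x,y)$ are exactly the $\Delta$-molecules.

The proof rests on three lemmas, the first of which gives (i)$\Rightarrow$(iii). We approximate $\mu$ by a finitely supported element and decompose into paths. The number of end points cannot be controlled by the approximation error. What makes the argument work is that the error can be compared with the length of each path separately.

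\begin{lem}\label{key}
Let $\mu\in\SF$ and $\eps,\theta\in(0,1)$. There is $\eta\in(0,\theta)$ with the following property. If $\mu'=\sum_{e\in E}\lambda_em_e$ is a finite convex combination with
\[
\|\mu-\mu'\|<\eta\qquad\text{and}\qquad\|\mu-m_e\|>2-\eta\quad\text{for all }e\in E,
\]
then $\sum_{d_e\ge\eps}\lambda_e<\theta$.
\end{lem}

\begin{proof}
By truncating a norming function, find a bounded $1$-Lipschitz $f$ with $f(\mu)>1-\theta/16$. Choose $D\ge1$ such that $|f(p)-f(q)|\le D/2$ for all $p,q$. Put $\kappa=\eps/(3D)$, and choose $\beta>0$ with $6\beta+5\beta/\kappa<\theta/4$. Take a finite set $N\ni0$ and $\nu\in\operatorname{span}\{\delta_x\colon x\in N\}$ with $\|\mu-\nu\|<\beta$. Set
\[
t=\frac{\theta}{2D(\#N)^2},\qquad\eta=\min\Big\{\beta,\frac{t\eps}2\Big\}.
\]
Let $\mu'$ be as in the statement, and suppose that $\sum_{d_e\ge\eps}\lambda_e\ge\theta$.

Since $\nu-\mu'$ is finitely supported and has norm less than $2\beta$, we can write $\nu-\mu'=\sum_{e\in E'}\lambda_em_e$, where $E'$ is a new finite family, $\lambda_e>0$ and $\sum_{e\in E'}\lambda_e<2\beta$. Apply Lemma~\ref{flow} to $E\cup E'$ with $w_e=\lambda_e/d_e$. Let $\ell'(P)$ be the total length of the edges of $P$ that belong to $E'$. Then $\nu=\sum_Pt_P(\delta_{x_P}-\delta_{y_P})$, and hence
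\[
\sum_Pt_P\ell(P)<1+2\beta,\qquad\sum_Pt_P\ell'(P)<2\beta,\qquad\sum_Pt_Pd(x_P,y_P)>1-\beta.
\]

Call $P$ \emph{good} if
\[
\ell(P)\le D\qquad\text{and}\qquad\ell(P)-d(x_P,y_P)+\ell'(P)\le\kappa\ell(P).
\]
By the three estimates above, the paths violating the second condition contribute at most $5\beta/\kappa$ to $\sum_Pt_P\ell(P)$. For the first condition, observe that
\[
1-\frac\theta{16}-\beta<f(\nu)\le\sum_Pt_P\ell(P)-\frac12\sum_{\ell(P)>D}t_P\ell(P).
\]
So the paths violating it contribute at most $6\beta+\theta/8$. Altogether, the paths that are not good contribute less than $\theta/2$.

The paths containing an edge $e\in E$ with $d_e\ge\eps$ contribute at least $\theta$. The good ones among them therefore have total weight $\sum t_P\ge\theta/(2D)$. A good path is not a cycle, since $\kappa<1$, so its end points lie in $N$. Thus there are $x,y\in N$ and a family $G$ of good paths from $x$ to $y$, each containing such an edge, with $\sum_{P\in G}t_P\ge t$. Choose $s_P\in[0,t_P]$, vanishing outside $G$, with $\sum_Ps_P=t$.

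Let $\sigma_P=\sum_{e\in P\cap E}\hat e$. Then $\mu'=\sum_Pt_P\sigma_P$ and $\sum_Pt_P(\ell(P)-\ell'(P))=1$. For $P\in G$ we have $\|\sigma_P-(\delta_x-\delta_y)\|\le\ell'(P)\le\kappa D$. Consequently,
\begin{align*}
\|\mu'-t(\delta_x-\delta_y)\|
&\le\sum_P(t_P-s_P)\big(\ell(P)-\ell'(P)\big)+\sum_Ps_P\ell'(P)\\
&=1-\sum_Ps_P\big(\ell(P)-2\ell'(P)\big)\\
&\le1-td(x,y)+2t\kappa D.
\end{align*}
Now take $P\in G$ and $e\in P\cap E$ with $d_e\ge\eps$. Then
\[
\|\delta_x-\delta_y-\hat e\|\le\ell(P)-d_e\le d(x,y)+\kappa D-d_e.
\]
As $td_e\le tD\le1$, we obtain
\begin{align*}
\|\mu'-m_e\|&\le\|\mu'-t(\delta_x-\delta_y)\|+t\|\delta_x-\delta_y-\hat e\|+(1-td_e)\\
&\le2-2td_e+3t\kappa D\le2-t\eps.
\end{align*}
Hence $\|\mu-m_e\|<2-t\eps+\eta\le2-\eta$, a contradiction.
\end{proof}

\begin{lem}\label{fragK}
If $\gamma\colon F\to M$ is a fragment with $|F|>0$, then $m_\gamma\in K_\eps$ for all $\eps>0$.
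\end{lem}

\begin{proof}
Let $k$ be so large that the gaps with $j>k$ are shorter than $\eps/2$, and let $r_k$ be their total length. Removing the first $k$ gaps from $[\min F,\max F]$ leaves finitely many closed intervals of total length $|F|+r_k$. Each of them can be subdivided by points of $F$ into steps shorter than $\eps$. So the $k$th partial sum in the definition of $\partial\gamma$ belongs to $(|F|+r_k)K_\eps$. Let $k\to\infty$.
\end{proof}

The third lemma applies to all elements of $\F$. It is in the spirit of Smirnov's decomposition \cite{Smirnov} and of the representations of metric currents by fragments in \cite{BCTVW}. In spaces with the RNP, an optimal representation by molecules alone was obtained in \cite{APS}. We give a direct proof.

\begin{lem}\label{repr}
Let $0\ne\mu\in\F$. There are a measure space $(\Omega,Q)$ and integrable maps $\sigma\colon\Omega\to\F$ and $\Lambda\colon\Omega\to[0,\infty)$ such that $\mu=\int\sigma\,dQ$ and $\int\Lambda\,dQ\le\|\mu\|$, and such that for each $A\in\Omega$ there are a fragment $\gamma\colon F\to M$ and at most countably many points $u_j,v_j$ with
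\begin{equation}\label{dec}
\sigma(A)=\partial\gamma+\sum_j(\delta_{u_j}-\delta_{v_j}),\qquad|F|+\sum_jd(u_j,v_j)\le\Lambda(A).
\end{equation}
\end{lem}

\begin{proof}
Write $\mu=\sum_{i=1}^\infty a_i\hat e_i$, where $e_i=(x_i,y_i)$ are edges of length $d_i$, $a_i>0$ and $\sum_ia_id_i<\infty$. For a finite nonempty $A\subseteq\N$, let $\tau(A)$ be the least length of a closed tour
\[
x_{i_1},y_{i_1},x_{i_2},y_{i_2},\dots,x_{i_k},y_{i_k},x_{i_1},
\]
where $i_1,\dots,i_k$ enumerates $A$. Put $\tau(\emptyset)=0$. By the triangle inequality, $\tau$ is increasing with respect to inclusion. Extend it to all $A\subseteq\N$ by $\tau(A)=\sup_k\tau(A\cap[1,k])$.

Let $\Omega_0$ be the set of nonempty subsets of $\N$, with the topology inherited from $\{0,1\}^\N$. It is locally compact and is covered by the compact open sets $U_i=\{A\colon i\in A\}$.

For $n\in\N$, let $\mu_n=\sum_{i\le n}a_i\hat e_i$. Write $-\mu_n=\sum_{e\in E_n}w_e\hat e$, with $E_n$ finite, $w_e>0$ and $\sum_ew_ed_e\le\|\mu_n\|+1/n$. Lemma~\ref{flow} decomposes $E_n$ together with $e_1,\dots,e_n$ into cycles $P$ with weights $t_P$. Put $A_P=\{i\le n\colon e_i\in P\}$, so that $\tau(A_P)\le\ell(P)$. Let $Q_n$ be the measure on $\Omega_0$ obtained by placing mass $t_P$ at $A_P$ whenever $A_P\ne\emptyset$. Then
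\[
Q_n(U_i)=a_i\quad(n\ge i),\qquad\int\tau\,dQ_n\le\sum_ia_id_i+\|\mu_n\|+\frac1n.
\]
A subsequence of $(Q_n)$ converges, against continuous functions of compact support, to a Radon measure $Q$. The indicator of $U_i$ and the map $A\mapsto\tau(A\cap[1,k])$ are such functions. Using monotone convergence, we get
\[
Q(U_i)=a_i,\qquad\int\tau\,dQ\le\sum_ia_id_i+\|\mu\|.
\]
On the set $\Omega=\{\tau<\infty\}$, which has full measure, define
\[
\sigma(A)=\sum_{i\in A}\hat e_i,\qquad\Lambda(A)=\tau(A)-\sum_{i\in A}d_i\ge0.
\]
Termwise integration gives $\int\sigma\,dQ=\mu$ and $\int\Lambda\,dQ\le\|\mu\|$.

It remains to prove \eqref{dec}. Fix $A\in\Omega$ and let $i_0=\min A$. For $k\ge i_0$, take a shortest tour for $A\cap[1,k]$ starting at $x_{i_0}$. Let $s_i^k$ be the length travelled before the edge $e_i$ begins. Along a subsequence, $s_i^k\to s_i$ for all $i\in A$. The intervals $(s_i,s_i+d_i)$ are pairwise disjoint and lie in $[0,\tau(A)]$, and $s_{i_0}=0$. Set
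\[
\gamma(s_i)=x_i,\qquad\gamma(s_i+d_i)=y_i,\qquad\gamma(\tau(A))=x_{i_0}.
\]
The distance between two points of a tour is at most the length travelled between them. Passing to the limit, we see that $\gamma$ is well defined and $1$-Lipschitz. By completeness it extends to the closure $F$ of its domain.

Each $(s_i,s_i+d_i)$ is a gap of $F$. Denote the other gaps by $(p_j,q_j)$. Since $\gamma(0)=\gamma(\tau(A))$, we have
\[
\sigma(A)=\partial\gamma+\sum_j\big(\delta_{\gamma(q_j)}-\delta_{\gamma(p_j)}\big),\qquad|F|+\sum_j(q_j-p_j)=\Lambda(A).
\]
This proves \eqref{dec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{delta}]
By the Hahn--Banach theorem and the symmetry of $\Mol_\eps$, condition (iii) says that $\mu\in K_\eps$ for all $\eps>0$. The implications (ii)$\Rightarrow$(i) and (v)$\Rightarrow$(vi) are clear.

(i)$\Rightarrow$(iii). Fix $\eps,\theta\in(0,1)$, and take $\eta$ from Lemma~\ref{key}. Let $0<\beta<\eta$. By the Hahn--Banach theorem, $\mu$ is in the closed convex hull of the elements $\nu\in\conv\Mol$ with $\|\mu-\nu\|>2-\beta$. In such a $\nu$, the molecules $m$ with $\|\mu-m\|\le2-\eta$ have total weight less than $\beta/\eta$. Deleting them and rescaling the other weights moves $\nu$ by at most $2\beta/\eta$. Letting $\beta\to0$, we get
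\[
\mu\in\clconv\{m\in\Mol\colon\|\mu-m\|>2-\eta\}.
\]
So there is a $\mu'$ as in Lemma~\ref{key}. Deleting its terms with $d_e\ge\eps$ shows that $\operatorname{dist}(\mu,K_\eps)\le\eta+\theta\le2\theta$. As $\theta$ is arbitrary, $\mu\in K_\eps$.

(iii)$\Rightarrow$(ii). A relative weak neighbourhood of $\mu$ contains a set of the form $\{\nu\in\BF\colon|T\nu-T\mu|<r\}$, where $T\colon\F\to\R^n$ is a bounded operator. We may assume that one coordinate of $T$ is a norm one functional that equals $1$ at $\mu$. Since $\mu\in\clconv\Mol_{1/k}$, Carath\'eodory's theorem gives convex combinations $\sigma_k$ of $n+1$ elements of $\Mol_{1/k}$ with $T\sigma_k\to T\mu$. They eventually lie in the neighbourhood, and $\|\sigma_k\|\to1$. By Lemma~\ref{short}, $\|\mu-\sigma_k\|\to2$.

(iii)$\Rightarrow$(iv). We have $\|\cdot\|_{b_\eps}\le1$ on $\Mol_\eps$, hence on $K_\eps$. Thus $1=\|\mu\|\le\|\mu\|_b=\sup_\eps\|\mu\|_{b_\eps}\le1$.

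(iv)$\Rightarrow$(iii). Suppose that $\mu\notin K_\eps$. Take $g,h\in S_{\Lip_0(M)}$ with $g(\mu)=1$ and $h(\mu)>a:=\sup_{K_\eps}h\ge0$. The function $f=(g+h)/(1+a)$ is at most $1$ on $\Mol_\eps$ and at most $2$ on $\Mol$. So $f(u)-f(v)\le c_\eps(u,v)$ for all $u,v$, and $f$ is $1$-Lipschitz for $b_\eps$. Hence $\|\mu\|_b\ge f(\mu)>1$.

(iv)$\Rightarrow$(v). Apply Lemma~\ref{repr} in the complete metric space $(M,b)$. A fragment for $b$ is also a fragment for $d$. By \eqref{deriv} and \eqref{dec},
\[
\|\sigma(A)\|\le\|\partial\gamma\|+\sum_jd(u_j,v_j)\le|F|+\sum_jb(u_j,v_j)\le\Lambda(A).
\]
On the other hand,
\[
1=\|\mu\|\le\int\|\sigma\|\,dQ\le\int\Lambda\,dQ\le\|\mu\|_b=1.
\]
So, for almost every $A$, all of these inequalities are equalities. Thus $\|\partial\gamma\|=|F|$ and $d(u_j,v_j)=b(u_j,v_j)$ for all $j$. If moreover $\Lambda(A)>0$, then $\sigma(A)/\Lambda(A)$ is a convex series of elements of $\mathcal E$. Take $d\mathbb P=\Lambda\,dQ$ and $\nu=\sigma/\Lambda$ on the set of these $A$.

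(vi)$\Rightarrow$(iii). By Lemma~\ref{fragK}, and by (iv)$\Rightarrow$(iii) applied to molecules, $\mathcal E\subseteq K_\eps$ for all $\eps>0$.
\end{proof}

Recall from \cite{MPR} that $\mu\in\SF$ is a \emph{ccs $\Delta$-point} if $\sup_{\nu\in C}\|\mu-\nu\|=2$ for every convex combination $C$ of slices with $\mu\in C$. These points can now be described as well.

\begin{cor}
An element $\mu\in\SF$ is a ccs $\Delta$-point if and only if $\nu$ is a $\Delta$-point whenever $\mu=\lambda\nu+(1-\lambda)\nu'$ with $\nu,\nu'\in\BF$ and $0<\lambda\le1$.
\end{cor}

\begin{proof}
Suppose that such a $\nu$ lies in a slice $S$ contained in the ball $B(\nu,2-\eta)$, where $\eta>0$. Then $\lambda S+(1-\lambda)\BF$ contains $\mu$ and lies in $B(\mu,2-\lambda\eta)$. This proves necessity.

Conversely, let $\mu=\sum_i\lambda_i\nu_i$ be a finite convex combination, with each $\nu_i$ in a slice $S_i$. Take $f\in S_{\Lip_0(M)}$ with $f(\mu)=1$. Each $\nu_i$ is a $\Delta$-point, and $f(\nu_i)=1$. As in (iii)$\Rightarrow$(ii), for large $k$ there are $\sigma_{i,k}\in S_i$, each a convex combination of three elements of $\Mol_{1/k}$, with $f(\sigma_{i,k})\to1$. Lemma~\ref{short} gives $\|\mu-\sum_i\lambda_i\sigma_{i,k}\|\to2$.
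\end{proof}

\section{Characterizations of Daugavet- and super Daugavet-points in Lipschitz-free spaces}

For $\mu\in\SF$, the Daugavet and super Daugavet constants of \cite{CJ} are
\[
\dc(\mu)=\inf_S\sup_{\nu\in S}\|\mu-\nu\|,\qquad\sdc(\mu)=\inf_W\sup_{\nu\in W}\|\mu-\nu\|.
\]
Here $S$ runs over the slices of $\BF$ and $W$ over its nonempty relatively weakly open subsets. A \emph{point of continuity} of $\BF$ is a point at which the identity of $\BF$ is weak-to-norm continuous. Let $\mathcal P$ be the set of those points of continuity that are finite convex combinations of denting molecules. In the next theorem, the infimum of the empty set is $2$.

\begin{thm}\label{daug}
For every $\mu\in\SF$,
\begin{align*}
\dc(\mu)&=\inf\{\|\mu-\nu\|\colon\nu\text{ is a strongly exposed point of }\BF\},\\
\sdc(\mu)&=\inf\{\|\mu-\nu\|\colon\nu\text{ is a point of continuity of }\BF\}\\
&=\inf\{\|\mu-\nu\|\colon\nu\in\mathcal P\}.
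\end{align*}
In particular, $\mu$ is a Daugavet-point if and only if it is at distance $2$ from all strongly exposed points of $\BF$. It is a super Daugavet-point if and only if it is at distance $2$ from all points of continuity of $\BF$.
\end{thm}

A function attains a \emph{strong maximum} at $\nu_0$ if every maximizing sequence converges to $\nu_0$ in norm. We use Stegall's variational principle \cite{Stegall} in the following form. Let $L$ be a nonempty closed bounded convex set with the RNP, meaning that all its nonempty subsets are dentable. If $\Phi\colon L\to\R$ is continuous and bounded above, then there are functionals $g$ of arbitrarily small norm such that $\Phi+g$ attains a strong maximum on $L$. The first of the three lemmas below supplies a suitable set $L$ in every free space.

\begin{lem}\label{long}
For every $\eps>0$, the set $L_\eps:=\clconv(\Mol\setminus\Mol_\eps)$ has the RNP.
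\end{lem}

\begin{proof}
The metric $\rho=d+\sqrt d$ is complete. It is also purely $1$-unrectifiable. Indeed, let $\gamma\colon F\to(M,\rho)$ be bi-Lipschitz with $|F|>0$. Then there are $c,C>0$ with
\[
c|s-t|^2\le d(\gamma(s),\gamma(t))\le C|s-t|^2
\]
for all sufficiently close $s,t\in F$. Given $\beta>0$, near a density point of $F$ there are $s<t$ in $F$ such that $[s,t]$ can be subdivided by points of $F$ into steps of at most $\beta(t-s)$. The triangle inequality then gives $c\le C\beta$, which is impossible for small $\beta$. Hence $\mathcal F(M,\rho)$ has the RNP.

Let $J\colon\mathcal F(M,\rho)\to\F$ be the contraction with $J\delta_x=\delta_x$. Let $H\subseteq\mathcal F(M,\rho)$ be the convex hull of the elements $(\delta_u-\delta_v)/d(u,v)$ with $d(u,v)\ge\eps$. It is bounded by $1+\eps^{-1/2}$. If $g$ is $1$-Lipschitz for $\rho$ and $k\in\N$, then
\[
g_k(p)=\inf_q\{g(q)+(k+1)d(p,q)\}
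\]
is $(k+1)$-Lipschitz for $d$, and $0\le g-g_k\le\sup_{t\ge0}(\sqrt t-kt)=1/(4k)$. Therefore
\[
\|\nu-\nu'\|_\rho\le(k+1)\|J\nu-J\nu'\|+\frac1{2k\eps}\qquad(\nu,\nu'\in H,\ k\in\N).
\]
So $J$ is an affine uniform homeomorphism from $\overline H$ onto $L_\eps$. A set $A$ is dentable exactly when, for each $r>0$, some $x\in A$ lies outside $\clconv(A\setminus B(x,r))$. This condition is preserved by $J$, and the lemma follows.
\end{proof}

A function $f\in S_{\Lip_0(M)}$ is \emph{local} if $\sup_{K_\eps}f=1$ for all $\eps>0$. Slices defined by non-local functions were shown to contain denting points in \cite[Section~2]{V2}. For compact $M$ they contain strongly exposed points; see \cite[Lemma~3.13]{CGMR} and also \cite{CJ2}. The case $\psi=0$ of the next lemma gives this for all $M$.

\begin{lem}\label{var}
Let $f\in S_{\Lip_0(M)}$ satisfy $f\le1-c$ on $K_\eps$, where $\eps,c>0$. Let $\psi\colon\F\to\R$ be $(c/16)$-Lipschitz. Then there are $g\in\Lip_0(M)$ of arbitrarily small norm such that $f+\psi+g$ attains a strong maximum on $\BF$.
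\end{lem}

\begin{proof}
Since $\conv(L_\eps\cup K_\eps)$ is dense in $\BF$, there is $\xi_1\in L_\eps$ with $f(\xi_1)>1-c/4$. By Lemma~\ref{long} and Stegall's principle, there are arbitrarily small $g$, with $\|g\|<c/16$, such that $\Phi=f+\psi+g$ attains a strong maximum on $L_\eps$, say at $\nu_0$.

Given $\nu=(1-s)\xi+s\zeta$ with $\xi\in L_\eps$, $\zeta\in K_\eps$ and $s\in[0,1]$, put $\nu'=(1-s)\xi+s\xi_1\in L_\eps$. Then $\|\nu-\nu'\|\le2s$ and
\[
\Phi(\nu')-\Phi(\nu)\ge\frac{3c}4s-\frac c8\cdot2s\ge\frac c4\|\nu-\nu'\|.
\]
By density, $\Phi(\nu_0)$ is the maximum of $\Phi$ on $\BF$. Moreover, if $(\nu_k)$ is a maximizing sequence of elements of the above form, then $\|\nu_k-\nu_k'\|\to0$ and $\nu_k'\to\nu_0$. By density again, every maximizing sequence in $\BF$ converges to $\nu_0$.
\end{proof}

\begin{lem}\label{pc}
Let $h\in\Lip_0(M)$, let $T\colon\F\to\R^n$ be a bounded operator, and let $\chi\colon\R^n\to\R$ be continuous. If $h+\chi\circ T$ attains a strong maximum on $\BF$ at $\nu_0$, then $\nu_0\in\mathcal P$.
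\end{lem}

\begin{proof}
The function $h+\chi\circ T$ is weakly continuous, so $\nu_0$ is a point of continuity. Consider the subspace
\[
V=\{z\colon\nu_0\pm sz\in\BF\text{ for some }s>0\}.
\]
The function is affine on $\nu_0+\ker T$ and has a unique maximizer, so $V\cap\ker T=\{0\}$. Hence $G=(\nu_0+V)\cap\BF$ is a finite-dimensional compact convex set with $\nu_0$ in its relative interior.

For $\nu\in G$, write $\nu_0=\lambda\nu+(1-\lambda)\nu'$ with $\nu'\in G$ and $\lambda>0$. It follows that $\nu$ is a point of continuity too. It also follows that $\nu\pm z\in\BF$ forces $z\in V$. Thus every extreme point of $G$ is both an extreme point and a point of continuity of $\BF$. By \cite{LLT}, such a point is denting. Finally, $\nu_0$ is a finite convex combination of extreme points of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{daug}]
Strongly exposed points lie in slices of arbitrarily small diameter, and points of continuity lie in relatively weakly open sets of arbitrarily small diameter. So $\dc(\mu)$ and $\sdc(\mu)$ are at most the stated infima.

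Consider a slice $S=\{\nu\in\BF\colon f(\nu)>1-\alpha\}$ with $\|f\|=1$. If $f$ is local, then $S$ meets every $\Mol_\eps$, and $\sup_{\nu\in S}\|\mu-\nu\|=2$ by Lemma~\ref{short}. Otherwise, Lemma~\ref{var} gives $g$ with $\|g\|<\alpha/2$ such that $f+g$ strongly exposes some $\nu_0\in\BF$. Then $f(\nu_0)\ge1-2\|g\|$, so $\nu_0\in S$. This proves the formula for $\dc(\mu)$.

Now let $W\subseteq\BF$ be nonempty and relatively weakly open. We must show that $\sup_{\nu\in W}\|\mu-\nu\|$ equals $2$ or is at least $\|\mu-\nu_0\|$ for some $\nu_0\in\mathcal P$. We may assume that
\[
W=\{\nu\in\BF\colon|T\nu-p|<r\},
\]
where $T\colon\F\to\R^n$ is onto and, writing $C=\overline{T(\BF)}$, we have $p\in\theta C$ for some $\theta\in(0,1)$.

If $\Mol_\eps=\emptyset$ for some $\eps$, then $\BF=L_\eps$. Stegall's principle for $\nu\mapsto-|T\nu-p|$ and Lemma~\ref{pc} then give a point of $\mathcal P$ in $W$. So assume that all $\Mol_\eps$ are nonempty. Each of them then involves infinitely many points and spans an infinite-dimensional space.

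Let $D=\bigcap_{\eps>0}\overline{T(K_\eps)}$. This is a compact convex subset of $C$ containing $0$. Let $t$ be the least number in $[0,1]$ with $p\in C_t:=tC+(1-t)D$, and write
\[
p=tp_1+(1-t)p_2,\qquad p_1\in C,\quad p_2\in D.
\]

We first treat $p_2$. By Carath\'eodory's theorem, there are convex combinations $\sigma_k$ of $n+1$ elements of $\Mol_{1/k}$ with $T\sigma_k\to p_2$. The span of $n+1$ linearly independent elements of $\Mol_{1/k}$ contains a nonzero vector of $\ker T$. Adding a suitable multiple of it, we arrange that $\|\sigma_k\|=1$. Now $\sigma_k$ is a linear combination of $2n+2$ elements of $\Mol_{1/k}$. If $t=0$, then $\sigma_k\in W$ eventually, and $\|\mu-\sigma_k\|\to2$ by Lemma~\ref{short}.

Suppose that $t>0$. Then $p$ is not an interior point of $C_t$, since otherwise $p\in sC_t\subseteq C_{st}$ for some $s\in(0,1)$. So there is a linear functional $\varphi$ on $\R^n$ with $\max_C\varphi=1$ and
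\[
\varphi(p)=\max_{C_t}\varphi=t+(1-t)\max_D\varphi.
\]
Hence $\varphi(p_1)=1$. As $\varphi(p)\le\theta<1$, we also get $\max_D\varphi<1$. By compactness, the norm one function $f=\varphi\circ T$ is at most $1-c$ on $K_\eps$ for some $\eps,c>0$.

Apply Lemma~\ref{var} with $\psi(\nu)=-\beta|T\nu-p_1|$, where $0<\beta\le c/(16\|T\|)$, and with $\|g\|<\beta r/2$. The maximizer $\nu_0$ belongs to $\mathcal P$ by Lemma~\ref{pc}. Since $\sup_{\BF}(f+\psi)=1$, we have $\beta|T\nu_0-p_1|\le2\|g\|<\beta r$. Therefore $t\nu_0+(1-t)\sigma_k\in W$ for large $k$. By Lemma~\ref{short},
\[
\|\mu-t\nu_0-(1-t)\sigma_k\|\to\|\mu-t\nu_0\|+1-t\ge\|\mu-\nu_0\|.\qedhere
\]
\end{proof}

In particular, if $\BF$ has no strongly exposed point, then every element of $\SF$ is a Daugavet-point. This recovers a theorem that follows from \cite{AM} and \cite{GPR}.

\section{Diametral points and the Radon--Nikod\'ym property}

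In \cite[Example~3.1]{V1}, a free space with the RNP has a molecule that is a Daugavet-point. By Theorem~\ref{delta}, this molecule is also a super $\Delta$-point. The next theorem shows that in such a space $\Delta$-points always come from molecules, and that super Daugavet-points cannot occur.

\begin{thm}\label{rnp}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The space $\F$ has a $\Delta$-point if and only if it fails the RNP or $M$ contains two distinct discretely connectable points.
\item If $\F$ has the RNP, then $\mu\in\SF$ is a $\Delta$-point if and only if it is the integral, with respect to a probability measure, of convex series of $\Delta$-molecules.
\item If $\F$ has the RNP, then it has no super Daugavet-point.
\end{enumerate}
\end{thm}

We prove two lemmas first.

\begin{lem}\label{fragexist}
If $M$ is purely $1$-unrectifiable, then $\partial\gamma=0$ for every fragment $\gamma$. Otherwise there is a fragment with $\|m_\gamma\|=1$.
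\end{lem}

\begin{proof}
Suppose that $f(\partial\gamma)\ne0$ for a Lipschitz function $f$. By \eqref{deriv}, $(f\circ\gamma)'\ne0$ on a subset of $F$ of positive measure. So, for some $k$, the closed set of those $t\in F$ for which
\[
|f(\gamma(s))-f(\gamma(t))|\ge|s-t|/k\qquad\text{whenever }s\in F,\ |s-t|<1/k,
\]
has positive measure. It has a compact subset of positive measure and diameter less than $1/k$, and on this subset $\gamma$ is bi-Lipschitz. This proves the first assertion.

Now suppose that a compact subset of $\R$ of positive measure has a bi-Lipschitz embedding into $M$. Regard $M$ as a subset of $\F$, extend the embedding affinely over the gaps, and reparametrize by arc length. We obtain a $1$-Lipschitz curve $\Gamma$ in $\F$ with
\[
\lim_{s\to t}\frac{\|\Gamma(s)-\Gamma(t)\|}{|s-t|}=1
\]
for almost every $t$ (see \cite[Section~1.1]{AGS}). The compact set $\Gamma^{-1}(M)$ has positive measure, since its image has positive one-dimensional Hausdorff measure.

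Put $\eps_n=2^{-n}/6$. By Egorov's theorem, there are a compact set $F_1\subseteq\Gamma^{-1}(M)$ with $|F_1|>0$ and numbers $r_n\downarrow0$ such that
\[
d(\Gamma(s),\Gamma(t))\ge(1-\eps_n)|s-t|\qquad(s,t\in F_1,\ |s-t|\le r_n).
\]
Shrinking $F_1$, we may assume that its diameter is at most $r_1$. Let
\[
U_n=\bigcup_{j\in\mathbb Z}\big(jp_n,(j+2\eps_n)p_n\big).
\]
As $p_n\to0$ with $n$ fixed, $|U_n\cap F_1|\to2\eps_n|F_1|$. So we can choose $0<p_n\le r_{n+1}/2$ with $|U_n\cap F_1|\le3\eps_n|F_1|$. The set $F=F_1\setminus\bigcup_nU_n$ is compact, and $|F|\ge|F_1|/2$. Let $\gamma=\Gamma|_F$.

For $s<t$ in $F$, choose $n$ with $r_{n+1}<t-s\le r_n$. Then $|U_n\cap[s,t]|\ge\eps_n(t-s)$, so
\[
|F\cap[s,t]|\le(1-\eps_n)(t-s)\le d(\gamma(s),\gamma(t)).
\]
Hence $f(\gamma(t))=|F\cap(-\infty,t]|$ defines a $1$-Lipschitz function on $\gamma(F)$. Any $1$-Lipschitz extension of $f$ to $M$ satisfies $f(\partial\gamma)=|F|$.
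\end{proof}

\begin{lem}\label{near}
If $\F$ has the RNP, then for every molecule $m_{xy}$ there is a point of continuity $\xi$ of $\BF$ with $\|m_{xy}-\xi\|<2$.
\end{lem}

\begin{proof}
After scaling the metric, $d(x,y)=1$. By the RNP, $\BF$ is the closed convex hull of its strongly exposed points, which are molecules. So there are finite families $E,E'$ and weights $\lambda_e>0$ such that $m_e$ is strongly exposed for $e\in E$ and
\[
m_{xy}=\sum_{e\in E\cup E'}\lambda_em_e,\qquad\sum_{e\in E}\lambda_e=1,\qquad\sum_{e\in E'}\lambda_e<\frac1{20}.
\]
Give these edges the weights $\lambda_e/d_e$, add the edge $(y,x)$ with weight $1$, and decompose into cycles by Lemma~\ref{flow}. The cycles through the added edge give paths from $x$ to $y$ of total weight $1$. With $\ell'$ as in Lemma~\ref{key}, one of these paths satisfies $\ell(P)+\ell'(P)<11/10$. As $\ell(P)\ge1$, we get $\ell'(P)<1/10$.

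Let $h=d(x,\cdot)$. The intervals with end points $h(u_e),h(v_e)$, $e\in P$, cover $[0,1]$. Hence the union of the intervals
\[
J_e=[h(u_e)-2d_e,\,h(u_e)+2d_e],\qquad e\in P\cap E,
\]
has measure greater than $9/10$. By the Vitali covering lemma, there is $G\subseteq P\cap E$ such that the intervals $J_e$, $e\in G$, are disjoint and have total length greater than $3/10$. Put $s=\sum_{e\in G}d_e>3/40$ and $\xi=s^{-1}\sum_{e\in G}\hat e$. Then
\[
\|m_{xy}-\xi\|\le\|m_{xy}-s\xi\|+|1-s|\le\ell(P)-s+|1-s|<2.
\]

We show that $\xi$ is a point of continuity. For $e\in G$, let $f_e$ be a function of Lipschitz constant $1$ that strongly exposes $m_e$. Adding a constant, we may assume that $f_e(u_e)=-f_e(v_e)=d_e/2$. Define
\[
\phi_e=\tfrac12\big(2d_e-d(\cdot,u_e)\big)^+,\qquad g=\sum_{e\in G}\max\big\{-\phi_e,\min\{f_e,\phi_e\}\big\}.
\]
For distinct $e,e'\in G$ we have $d(u_e,u_{e'})>2d_e+2d_{e'}$. So the sets $\{\phi_e>0\}$ are disjoint, and $\phi_e(p)+\phi_{e'}(q)\le d(p,q)/2$ whenever both terms are positive. It follows that $g(m_e)=1$ for $e\in G$, and that
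\[
g(m)\le\max\Big\{\frac12,\ \max_{e\in G}f_e(m)\Big\}\qquad\text{for all }m\in\Mol.
\]
Thus $\|g\|=g(\xi)=1$, and a molecule at which $g$ is close to $1$ is close to some $m_e$ with $e\in G$.

In a convex combination of molecules at which $g>1-\beta^2$, the molecules with $g\le1-\beta$ have total weight at most $\beta$. Hence the distance from $\nu\in\BF$ to the compact set $\conv\{m_e\colon e\in G\}$ tends to $0$ as $g(\nu)\to1$. A net in $\BF$ converging weakly to $\xi$ therefore approaches this compact set, and so it converges to $\xi$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rnp}]
By Theorem~\ref{delta}, a $\Delta$-point exists exactly when $\mathcal E\ne\emptyset$. By Lemma~\ref{fragexist}, an element $m_\gamma$ of norm one exists exactly when $\F$ fails the RNP. This gives (a). Together with condition (v) of Theorem~\ref{delta}, it also gives (b).

For (c), suppose that $\mu$ is a super Daugavet-point. It is then a $\Delta$-point, so $\mu=\int\nu\,d\mathbb P$ as in (b). Since $\nu$ is essentially separably valued, there is $\omega_0$ such that every neighbourhood of $\nu(\omega_0)$ has a preimage of positive measure. Apply Lemma~\ref{near} to a molecule occurring in the series $\nu(\omega_0)$. We obtain a point of continuity $\xi$ with $\|\nu(\omega_0)-\xi\|<2$. Hence
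\[
\|\mu-\xi\|\le\int\|\nu(\omega)-\xi\|\,d\mathbb P(\omega)<2,
\]
which contradicts Theorem~\ref{daug}.
\end{proof}

In a proper space, the end points of a $\Delta$-molecule are joined by a geodesic \cite{A7}. Such a space is not purely $1$-unrectifiable, so (a) takes a simpler form.

\begin{cor}
If $M$ is proper, then $\F$ has a $\Delta$-point if and only if it fails the RNP.
\end{cor}

Condition (iv) of Theorem~\ref{delta} describes $\Delta$-points through a metric on $M$. Our criterion for super Daugavet-points still refers to the weak topology, and an answer to the following question would remove this.

\begin{prob}
Which finite convex combinations of denting molecules are points of continuity of $\BF$, in terms of the metric of $M$?
\end{prob}

\end{document}
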